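\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{|_{x_n=0}}
\newcommand{\pa}{\parallel}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global solutions for a fluid-plate model]{Global solutions for a fluid-plate interaction model in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous incompressible fluid of infinite depth whose free boundary is a Kirchhoff plate under nonnegative tension. In every dimension $n\ge2$ we prove global existence, uniqueness and convergence to rest for data that are small in a critical Besov norm. The plate need not be damped, and the result is uniform in the damping. For a damped plate we deduce that the smallness threshold in the $L^p$-theory of Denk and Saal can be chosen independently of the time interval in a range of exponents. Without tension this range is $(n+2)/3\le p<n$, $p\ne3/2$, and the accompanying uniform bound fails for $p\ge n$.
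\end{abstract}

\subjclass{Primary 35Q30; Secondary 74F10, 76D05, 35R35}
\keywords{Fluid-structure interaction, global existence, maximal $L^1$-regularity, critical spaces}
\maketitle

\section{Introduction and main results}

This paper concerns the long-time solvability of
\begin{equation}\label{fsi}
\left.\begin{array}{rcll}
\partial_tu+(u\cdot\nabla)u-\dv T(u,q)&=&0&\text{in }\Omega(t),\\
\dv u&=&0&\text{in }\Omega(t),\\
u&=&\partial_t\eta\,e_n&\text{on }\Gamma(t),\\
e_n^\tau T(u,q)(-\nabla'\eta,1)^\tau&=&m(\partial_t,\partial')\eta&\text{on }\Gamma(t),\\
(u,\eta,\partial_t\eta)|_{t=0}&=&(u_0,\eta_0,\eta_1).
\end{array}\right\}
\end{equation}
Here $x=(x',x_n)\in\R^d\times\R$ with $d=n-1\ge1$. The fluid fills the domain $\Omega(t)=\{x_n>\eta(t,x')\}$ with boundary $\Gamma(t)$. It has velocity $u$, pressure $q$ and stress $T(u,q)=\nabla u+(\nabla u)^\tau-qI$. The boundary is a plate governed by
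\[
m(\partial_t,\partial')=\partial_t^2+\alpha(\Delta')^2-\beta\Delta'-\gamma\partial_t\Delta',
\]
with stiffness $\alpha>0$, tension $\beta\in\R$ and structural damping $\gamma\ge0$. The density and the viscosity of the fluid have been scaled to one. The data are always assumed to satisfy
\begin{equation}\label{comp}
\dv u_0=0,\qquad u_0\cdot(-\nabla'\eta_0,1)=\eta_1\ \text{ on }\Gamma(0)
\end{equation}
in the sense of normal traces.

Denk and Saal \cite{DS} treat \eqref{fsi} for $\gamma>0$ and $p\ge(n+2)/3$. Their main theorem gives a strong solution on a bounded interval $(0,T)$ if the data are compatible and
\begin{equation}\label{epsp}
\eps_p:=\|u_0\|_{W^{2-2/p}_p(\Omega(0))}+\|\eta_0\|_{W^{5-3/p}_p(\R^d)}+\|\eta_1\|_{W^{3-3/p}_p(\R^d)}
\end{equation}
lies below a threshold $\kappa(T)$. Throughout, $W^s_p$ means $B^s_{p,p}$. Our aim is to remove both the dependence on $T$ and the damping.

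More is known for bounded or periodic containers. For a damped plate, Maity and Takahashi \cite{MT} obtain global small solutions in an $L^p$-$L^q$ setting; see also \cite{DT} for Navier conditions and \cite{BKLM} for a priori exponential decay. In two dimensions, Grandmont and Hillairet \cite{GH} allow large data. Without damping, two-dimensional strong solutions were constructed locally by Badra and Takahashi \cite{BT1} and globally, in a periodic channel, by Liu \cite{Liu}. Local strong solutions in three dimensions are due to Breit, Mensah, Schwarzacher and Su \cite{BMSS}. An undamped wave equation in place of the plate is studied in \cite{BT2}. For infinite depth, global small solutions are known for free surfaces without a plate \cite{DHMT,OS,SS}, but we know of no such result for \eqref{fsi}. There are two obstacles. The linearized problem has no spectral gap, and it has weakly damped oscillations: at high frequencies if $\gamma=0$, and at low frequencies if $\beta>0$.

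To state the results, fix $r\in[2,n]$ and write $B^s=\dot B^s_{r,1}(\R^d)$. Let $\Pi'_j$ and $\Pi^n_k$ be the homogeneous Littlewood--Paley projections in $x'$ and in $x_n$. For $0\le s\le d/r$ and $0\le\theta\le1/r$, let $S^{s,\theta}$ consist of the restrictions to $\R^n_+$ of the functions $f=\sum_{j,k}\Pi_j'\Pi^n_kf$ with
\[
\sum_{j,k\in\mathbb Z}2^{js+k\theta}\|\Pi'_j\Pi^n_kf\|_{L^r(\R^n)}<\infty .
\]
We put
\[
X=S^{d/r-d/n,\,1/r-1/n},\qquad A=S^{d/r,\,1/r},\qquad Y_1=B^{d/r-1}\cap B^{d/r}.
\]
By Bernstein's inequality, $X\subset L^n(\R^n_+)$ and $A\subset C_0(\overline{\R^n_+})$. Two further spaces depend on $\beta$; the case $\beta\ne0$ occurs only with $r=2$:
\[
\begin{array}{lll}
\beta=0:&X_\beta=X,&\|\eta\|_Y=\|\nabla'\eta\|_{B^{d/r}\cap B^{d/r+1}},\\[2pt]
\beta\ne0:&X_\beta=X+S^{d/2-d/n+1/4,\,1/2-1/n},&\|\eta\|_Y=\|\nabla'\eta\|_{B^{(d-1)/2}\cap B^{d/2+1}}.
\end{array}
\]
For $J=(0,T)$, $T\le\infty$, let $\E(J)$ be the space of triples $(U,P,\eta)$ such that $(U,\eta,\partial_t\eta)\in C(\overline J;X\times Y\times Y_1)$ and
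\[
\sup_J\big(\|U\|_X+\|\eta\|_Y+\|\partial_t\eta\|_{Y_1}\big)+\int_J\big(\|\nabla U\|_A+\|(\partial_tU,\nabla^2U,\nabla P)\|_{X_\beta}\big)dt<\infty .
\]
This is a norm modulo constants in $\eta$ and functions of $t$ in $P$. The space $\E_p(J)$ is defined by
\begin{gather*}
U\in H^1_p(J;L^p(\R^n_+))\cap L^p(J;H^2_p(\R^n_+)),\qquad\nabla P\in L^p(J\times\R^n_+),\\
\eta\in H^2_p(J;W^{1-1/p}_p(\R^d))\cap H^1_p(J;W^{3-1/p}_p(\R^d))\cap L^p(J;W^{5-1/p}_p(\R^d)).
\end{gather*}
Let $\bar\eta$ be the Poisson extension of $\eta$ to $\R^n_+$, and set $\Phi(t,x)=(x',x_n+\bar\eta(t,x))$. We say that a solution of \eqref{fsi} belongs to one of these spaces if $\inf(1+\partial_n\bar\eta)>0$ and $(u\circ\Phi,q\circ\Phi,\eta)$ belongs to it. The fluid equations then hold almost everywhere, and the plate equation holds in the sense of distributions.

\begin{theorem}\label{main}
Let $n\ge2$ and $\alpha>0$, and assume either
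\[
\mathrm{(I)}\quad r=2,\ \beta\ge0,\ \gamma\ge0,\qquad\text{or}\qquad\mathrm{(II)}\quad2\le r\le n,\ \beta=0,\ \gamma>0.
\]
There are $\kappa,C>0$ such that for all data with \eqref{comp} and
\begin{equation}\label{small}
\eps:=\|u_0\circ\Phi(0)\|_X+\|\eta_0\|_Y+\|\eta_1\|_{Y_1}<\kappa
\end{equation}
system \eqref{fsi} has a solution in $\E(\R_+)$ of norm at most $C\eps$. It is unique in $\E(0,T)$ for every $T$, it depends Lipschitz continuously on the data, and
\[
\|(u\circ\Phi)(t)\|_X+\|\eta(t)\|_Y+\|\partial_t\eta(t)\|_{Y_1}\to0\qquad(t\to\infty).
\]
In case {\rm(I)}, $\kappa$ and $C$ do not depend on $\gamma$, and the solution is a continuous function of $\gamma\in[0,\infty)$ with values in $\E(\R_+)$.
\end{theorem}

\begin{theorem}\label{mainp}
Let $n\ge2$, $\alpha,\gamma>0$, $\beta\ge0$ and $1<p<n$, $p\ne3/2$. Consider data with \eqref{comp} and $\eps_p<\infty$, and with $u_0'=0$ on $\Gamma(0)$ if $p>3/2$.

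a) If the data satisfy \eqref{small}, with $\kappa$ reduced depending on $p$ and $\gamma$, then the solution from Theorem~\ref{main} lies in $\E_p(0,T)$ for all $T<\infty$.

b) Let $p\ge(n+2)/3$, and let $\beta=0$ or $p\le2$. There are $\kappa,C>0$ such that for $\eps_p<\kappa$ system \eqref{fsi} has a global solution which lies in $\E_p(0,T)$ for all $T<\infty$. In these spaces it is unique and depends continuously on the data. Moreover,
\begin{equation}\label{unif}
\|u(t)\|_{L^n(\Omega(t))}+\|\nabla'\eta(t)\|_{L^\infty}\le C\eps_p\qquad(t\ge0),
\end{equation}
and the left-hand side tends to zero as $t\to\infty$.
\end{theorem}

The conditions $\beta\ge0$ and $p<n$ are sharp in the following sense.

\begin{proposition}\label{sharp}
Let $r=2$ and $\gamma\ge0$.

a) If $\beta<0$, there are a Schwartz function $\zeta$ and $c>0$ such that, for $0<\eps\le1$, every solution in $\E(\R_+)$ with data $(0,\eps\zeta,0)$ has norm at least $c\sqrt\eps$.

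b) If $\beta=0$ and $p\ge n$, there are no $\kappa,C>0$ such that \eqref{unif} holds for all solutions from Theorem~\ref{main} with $\eps_p<\kappa$.
\end{proposition}

\begin{remark}
a) The space $X$ has the scaling of the Navier--Stokes equations. It contains $\dot B^{n/p-1}_{p,1}(\R^n_+)$ for $1<p\le r$, $p<n$; see Lemma~\ref{prod}. For $n=3$ and an undamped plate, Theorem~\ref{main} covers small data in $H^1\times H^s\times H^{s-2}$ for any $s>3$.

b) Case (I) includes the limit $\gamma\to0$, which is mentioned in \cite[Remark~1.2]{DS}. Here the convergence is global in time.

c) Theorem~\ref{mainp} b) does not need the third compatibility condition of \cite[Theorem~1.1]{DS}. On the other hand, we do not assert the additional regularity $\eta\in W^{9/4-1/(4p)}_p(J;L^p)$ stated there; see Remark~\ref{symbol}.

d) For $\beta>0$ and $2<p<n$ we have only part a) of Theorem~\ref{mainp}. Whether smallness of $\eps_p$ alone suffices in this range is left open.
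\end{remark}

The proof combines several known devices with one new estimate. We flatten the domain by a harmonic extension and keep the velocity solenoidal, as Beale did \cite{Be}. A variant of Ukai's formula \cite{Uk} reduces the linearized system to a heat equation coupled to an oscillator. We then use maximal $L^1$-regularity, as in \cite{DHMT,OS}, in anisotropic Besov spaces of the type used in \cite{CPZ}. The new ingredient is Lemma~\ref{kernel}, which bounds the kernel of the boundary symbol uniformly through both resonances. For $\beta>0$ the resulting estimate loses a factor $|\xi|^{-1/4}$ at low horizontal frequencies $\xi$, which explains $X_\beta$. The loss affects only the terms of highest order. In the nonlinearity these are multiplied by the slope of the plate, which gains the same factor back.

\section{The transformed system}

Let $a=\nabla\bar\eta$ with $\|a\|_\infty\le1/2$, so that $\Phi(t)$ is a diffeomorphism from $\R^n_+$ onto $\Omega(t)$. Put $b=a/(1+a_n)$, $U=u\circ\Phi$ and $P=q\circ\Phi$. Under $\Phi$ the gradient becomes $\nabla^\eta=\nabla-b\,\partial_n$, and the time derivative becomes $\partial_t-(1+a_n)^{-1}\partial_t\bar\eta\,\partial_n$. We write $\Delta^\eta=\nabla^\eta\cdot\nabla^\eta$. The new velocity is the Piola transform
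\begin{equation}\label{piola}
v=U+(a_nU',-a'\cdot U'),\qquad U=v+\cB v',\quad \cB v':=(-b_nv',b'\cdot v').
\end{equation}
Direct computation gives
\[
\dv v=(1+a_n)\nabla^\eta\cdot U,\qquad U\cdot\nabla^\eta=(1+a_n)^{-1}v\cdot\nabla,
\]
and $U=\partial_t\eta\,e_n$ holds on the boundary if and only if $v=\partial_t\eta\,e_n$ does.

On the boundary $\nabla'U'=0$, so incompressibility yields $\partial_n^\eta U^n=a'\cdot\partial_n^\eta U'$ there. The force on the plate is therefore
\[
-P+2\partial^\eta_nU^n-a'\cdot\big((\nabla^\eta)'U^n+\partial_n^\eta U'\big)=-P+V,\qquad V:=a'\cdot\big(\partial_n^\eta U'-(\nabla^\eta)'U^n\big).
\]
The function $V$ is defined in all of $\R^n_+$, and we take $\pi=P-V$ as the new pressure. Then \eqref{fsi} turns into
\begin{equation}\label{lin}
\begin{array}{rcll}
\partial_tv-\Delta v+\nabla\pi=f,\quad\dv v&=&0&\text{in }J\times\R^n_+,\\
v=\partial_t\eta\,e_n,\quad m(\partial_t,\partial')\eta+\pi&=&0&\text{on }J\times\R^d,\\
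(v,\eta,\partial_t\eta)|_{t=0}&=&(v_0,\eta_0,\eta_1),
\end{array}
\end{equation}
where $f=F(v,\pi,\eta)$ is given by
\begin{equation}\label{F}
\begin{split}
F={}&(\Delta-\partial_t)(\cB v')+(\Delta^\eta-\Delta)U+b\,\partial_n\pi-\nabla^\eta V\\
&-(1+a_n)^{-1}\big((v-\partial_t\bar\eta\,e_n)\cdot\nabla\big)U .
\end{split}
\end{equation}
Condition \eqref{comp} becomes
\begin{equation}\label{compv}
\dv v_0=0,\qquad v_0^n\bd=\eta_1 .
\end{equation}

\section{The linearized system}

In this section $f$ in \eqref{lin} is a given function. We prove two results.

\begin{theorem}\label{thmlin}
Assume {\rm(I)} or {\rm(II)}, and let $J=(0,T)$, $T\le\infty$. For $f\in L^1(J;X)$ and $(v_0,\eta_0,\eta_1)\in X\times Y\times Y_1$ with \eqref{compv}, system \eqref{lin} has a unique solution $w=(v,\pi,\eta)\in\E(J)$, and
\[
\|w\|_{\E(J)}\le C\big(\|f\|_{L^1(J;X)}+\|v_0\|_X+\|\eta_0\|_Y+\|\eta_1\|_{Y_1}\big)
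\]
with $C$ independent of $T$. If $T=\infty$, then $(v,\eta,\partial_t\eta)(t)\to0$ in $X\times Y\times Y_1$. In case {\rm(I)}, $C$ is independent of $\gamma$, and $w$ depends continuously on $\gamma$.
\end{theorem}

\begin{proposition}\label{proplin}
Let $\gamma>0$, $\beta\ge0$ and $1<p<\infty$, $p\ne3/2$. There is $\rho>0$ with the following property. Let $f\in e^{\rho t}L^p(\R_+\times\R^n_+)$ and $(v_0,\eta_0,\eta_1)\in W^{2-2/p}_p\times W^{5-3/p}_p\times W^{3-3/p}_p$. Assume \eqref{compv}, and $v_0'\bd=0$ if $p>3/2$. Then \eqref{lin} has a solution in $e^{\rho t}\E_p(\R_+)$ whose norm is bounded by a constant times the norm of the data. It is unique in $\E_p(0,T)$ for all $T<\infty$. It agrees with the solution from Theorem~\ref{thmlin} if both results apply.
\end{proposition}

We work on one dyadic block at a time. Let $z_j=2^j$, and let $L_j$ be the space of functions in $L^r(\R^d)$ with spectrum in $\{z_j/2\le|\xi|\le2z_j\}$. Its norm is written $\|\cdot\|$. The letter $z$ stands both for $|\xi|$ and for the operator $(-\Delta')^{1/2}$. On $L_j$ we have $\|e^{-sz}\|\lesssim e^{-csz_j}$ and $\|e^{-tz^2}\|\lesssim e^{-ctz_j^2}$, and smooth homogeneous multipliers have their natural size; see \cite[Chapter~2]{BCD}. We need the symbols
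\begin{gather*}
M=1+z^{-1},\qquad D=z+\gamma z^2,\qquad K=\alpha z^4+\beta z^2,\\
E=(KM)^{1/2},\qquad\tau_0=(K/M)^{1/2},\qquad\ell=z+\tau_0^{1/2},\qquad\Lambda=z+E .
\end{gather*}
As scalar factors in inequalities they, and $z$ itself, are evaluated at $z_j$. Since $\tau_0=E/M\le Ez$, we have
\begin{equation}\label{rel}
M^{-1}\le z\le\ell\lesssim\Lambda,\qquad\tau_0\le\ell^2,\qquad K/\ell^2\le E .
\end{equation}
For $\beta=0$ one has $\ell/z\approx1$ and $\Lambda\approx z+z^2$. For $\beta>0$ one has $\ell/z\approx1+z^{-1/4}$ and $\Lambda\approx z^{1/2}+z^2$.

For $L_j$-valued functions of $x_n>0$ put
\[
|g|_X=z_j^{1/n-1}\|g\|_{\dot B^{1/r-1/n}_{r,1}(\R_+;L_j)},\qquad|g|_A=\|g\|_{\dot B^{1/r}_{r,1}(\R_+;L_j)} .
\]
Then the norms of $X$, $A$, $X_\beta$, $Y$, $Y_1$ are equivalent to $\sum_j2^{jd/r}c_j$, where $c_j$ is, respectively,
\begin{equation}\label{blocks}
|\Pi'_jf|_X,\quad|\Pi_j'f|_A,\quad(z/\ell)|\Pi'_jf|_X,\quad\Lambda\|\Pi'_j\eta\|,\quad M\|\Pi'_j\eta_1\| .
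\end{equation}
As $0\le1/r-1/n<1/r$, extension by zero and odd extension are bounded for $|\cdot|_X$. Extending by reflection and splitting the dyadic sum in $x_n$ at frequency $z_j$, we get the interpolation inequalities
\begin{equation}\label{int}
\begin{gathered}
\|g\bd\|\lesssim|g|_A\lesssim z|g|_X+\min\{|\partial_ng|_X,\,z^{-1}|\partial_ng|_A\},\\
z|\partial_ng|_X\lesssim z^2|g|_X+|\partial_n^2g|_X .
\end{gathered}
\end{equation}
Scaling gives
\begin{equation}\label{poi}
|(x_nz)^ie^{-x_nz}h|_A+z\,|(x_nz)^ie^{-x_nz}h|_X\lesssim\|h\|\qquad(h\in L_j,\ i=0,1,2).
\end{equation}
Finally, let
\[
I_+g=z\int_0^{x_n}e^{-(x_n-y)z}g(y)\,dy,\qquad I_-g=z\int_{x_n}^\infty e^{-(y-x_n)z}g(y)\,dy .
\]
These are convolutions with integrable kernels, and $(z\pm\partial_n)I_\pm g=zg$. With \eqref{int} this gives
\begin{equation}\label{Ipm}
|I_\pm g|_X+z^{-1}\|I_-g\bd\|\lesssim|g|_X .
\end{equation}

\subsection{Reductions}\label{red}
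Until the end of Subsection~\ref{uni}, all functions are localized to one block unless we say otherwise. Write $v^\pa=-z^{-1}\dv'v'$ and $v^\perp=v'-z^{-1}\nabla'v^\pa$, and similarly for $f$. Put
\[
\cH=\partial_t+z^2-\partial_n^2,\qquad h=\partial_t\eta,\qquad\varphi=v^n+v^\pa,\qquad f^*=I_-(f^n-f^\pa).
\]
The part $v^\perp$ solves $\cH v^\perp=f^\perp$ with zero Dirichlet data. The remaining fluid equations are
\begin{equation}\label{st}
\cH v^n+\partial_n\pi=f^n,\qquad\cH v^\pa+z\pi=f^\pa,\qquad\partial_nv^n=zv^\pa,
\end{equation}
with $v^n=h$ and $v^\pa=0$ at $x_n=0$.

\begin{lemma}\label{ukai}
Given \eqref{compv}, the problem for $(v^n,v^\pa,\pi,\eta)$ is equivalent to
\begin{equation}\label{scal}
\begin{gathered}
\cH\varphi=f^\pa+f^*,\qquad\varphi\bd=h,\\
M\partial_t^2\eta+D\partial_t\eta+K\eta-\partial_n\varphi\bd=z^{-1}f^*\bd,
\end{gathered}
\end{equation}
with initial values $\varphi_0=v_0^n+v_0^\pa$, $\eta_0$, $\eta_1$, together with
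\begin{equation}\label{rec}
v^n=e^{-x_nz}h+I_+\varphi,\qquad v^\pa=\varphi-v^n,\qquad z\pi=\partial_tv^n+z^2\varphi-z\partial_n\varphi-f^* .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{st} we get $(\partial_n^2-z^2)\pi=\partial_nf^n-zf^\pa$, that is,
\[
(\partial_n-z)(\partial_n\pi+z\pi-f^n)=z(f^n-f^\pa).
\]
Exponentially growing solutions are excluded, so
\begin{equation}\label{dnp}
\partial_n\pi+z\pi=f^n-f^* .
\end{equation}
Adding the first two equations of \eqref{st} gives $\cH\varphi=f^\pa+f^*$. The third one reads $(\partial_n+z)v^n=z\varphi$. This yields the formula for $v^n$ and also $\cH v^n=\partial_tv^n+z^2\varphi-z\partial_n\varphi$. Hence $z\pi=f^\pa-\cH v^\pa=\cH v^n-f^*$ has the form stated in \eqref{rec}. At $x_n=0$ this formula turns the plate equation into the second line of \eqref{scal}.

Conversely, \eqref{scal} and \eqref{rec} give $\partial_nv^n=zv^\pa$, the boundary conditions, and $z\pi=\cH v^n-f^*$. The second equation of \eqref{st} follows. Differentiating the last identity, we find
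\[
z\partial_n\pi=z(f^\pa-z\pi)-z(f^*-f^n+f^\pa).
\]
This is \eqref{dnp}, and the first equation of \eqref{st} follows as well. By \eqref{compv}, $v^n(0)=e^{-x_nz}\eta_1+I_+\varphi_0=v_0^n$.
\end{proof}

We split $\varphi=\psi+\chi$. The function $\psi$ carries the force and the initial value and has zero Dirichlet data. After odd extension, the heat semigroup on the range of $\Pi'_j\Pi^n_k$ is bounded by $Ce^{-c(4^j+4^k)t}$. Integrating in $t$, summing over $k$ and using \eqref{int}, we obtain
\begin{equation}\label{heat}
\sup_t|\psi|_X+\int\big(|(\partial_t\psi,\nabla^2\psi)|_X+|\nabla\psi|_A\big)dt\lesssim|\psi(0)|_X+\int|\cH\psi|_X\,dt .
\end{equation}
The same estimate holds for $v^\perp$.

The function $\chi$ solves $\cH\chi=0$ with zero initial value and boundary value $h$. We extend functions by zero to $t<0$ and denote distributional derivatives on $\R$ by dots. Thus $\dot h$ has total variation $\|\dot h\|_{TV}=\|h(0)\|+\|\partial_th\|_{L^1}$. With $\Theta=(4\pi t)^{-1/2}e^{-x_n^2/4t}e^{-tz^2}$ and $*$ denoting convolution in time,
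\begin{equation}\label{chi}
\chi=-2\partial_n\Theta*h,\qquad\partial_n\chi=-2\Theta*(\dot h+z^2h).
\end{equation}
Indeed, $\Theta$ has the Laplace transform $e^{-\omega x_n}/(2\omega)$, where $\omega=\sqrt{\lambda+z^2}$.

\begin{lemma}\label{layer}
For $h\in W^{1,1}(\R_+;L_j)$ we have
\begin{gather*}
z\sup_t|\chi|_X\lesssim\sup_t\|h\|,\qquad z\int|\chi|_X\,dt\lesssim\|h\|_{L^1},\qquad z\int|\partial_t\chi|_X\,dt\lesssim\|\dot h\|_{TV},\\
\int|\partial_n\chi|_A\,dt\lesssim\ell\|h\|_{L^1}+\ell^{-1}\|\dot h\|_{TV}.
\end{gather*}
\end{lemma}

\begin{proof}
By scaling, $|\partial_n\Theta(t)g|_X\lesssim z^{1/n-1}t^{-1+1/(2n)}e^{-cz^2t}\|g\|$ for $g\in L_j$. The time integral of this bound is $Cz^{-1}\|g\|$, which proves the first three estimates. Similarly,
\[
|\Theta(t)g|_A\lesssim t^{-1/2}e^{-cz^2t}\|g\|,\qquad|\partial_t\Theta(t)g|_A\lesssim t^{-3/2}\|g\| .
\]
So $z^2\Theta*h$ contributes $z\|h\|_{L^1}$ to the last estimate. Let $\vartheta(t)=\vartheta_0(\ell^2t)$, where $\vartheta_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then
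\[
\Theta*\dot h=(\vartheta\Theta)*\dot h+\partial_t\big((1-\vartheta)\Theta\big)*h .
\]
The two kernels have integrals $O(\ell^{-1})$ and $O(\ell)$.
\end{proof}

\subsection{The boundary symbol}
Put $g=\partial_n\psi\bd+z^{-1}f^*\bd$, and denote Laplace transforms by a tilde. Since $\partial_n\tilde\chi\bd=-\omega\tilde h$, the second line of \eqref{scal} becomes
\begin{equation}\label{lap}
N\tilde h=\lambda(\tilde g+M\eta_1)-K\eta_0,\qquad N(\lambda,z)=M\lambda^2+(D+\omega)\lambda+K .
\end{equation}
For $\beta\ge0$ and $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, the function $Z=N/\lambda$ satisfies $\operatorname{Re}Z\ge D+\operatorname{Re}\omega>0$. Let $G(t,z)$ be the function with $\tilde G=1/N$. Then \eqref{lap} means
\begin{equation}\label{hform}
h=\dot G*g+M\dot G\eta_1-KG\eta_0,\qquad\eta=\eta_0+1*h .
\end{equation}

\begin{remark}\label{symbol}
We have $N=m(\lambda,\xi)+\lambda\omega(\omega+z)/z$. In the arXiv version of \cite{DS} the second term appears as $\lambda\omega^2(\omega+z)/z^2$, and the exponent $9/4-1/(4p)$ is derived from that expression. Our formula can be checked directly: the functions
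\[
v^n=\frac{\omega e^{-zx_n}-ze^{-\omega x_n}}{\omega-z},\qquad v'=\frac{i\xi}{z^2}\partial_nv^n,\qquad\pi=\frac{\omega(\omega+z)}{z}e^{-zx_n}
\]
solve the homogeneous Stokes resolvent problem with boundary value $e_n$. Our proofs use no result from \cite{DS}.
\end{remark}

For a kernel $\cK=\cK_0\delta+\cK_1(t)$ of operators on $L_j$ let
\[
[\cK]_1=\|\cK_0\|+\sup_{\|g\|\le1}\int\|\cK_1(t)g\|\,dt,
\]
and let $[\cK]_\infty=\sup_t\|\cK_1(t)\|$ if $\cK_0=0$. These quantities bound convolution with $\cK$ from $L^1(\R_+;L_j)$ to $L^1$ and to $L^\infty$, respectively. Also $[\cK*\mathcal L]_i\le[\cK]_i[\mathcal L]_1$ for $i=1,\infty$.

\begin{lemma}\label{kernel}
Assume {\rm(I)} or {\rm(II)}. Uniformly in $j$, and in case {\rm(I)} also in $\gamma$,
\[
\Lambda[G]_\infty+M[\dot G]_\infty+K[1*G]_\infty+\ell[\dot G]_1+\ell^{-1}[\ddot G]_1+\ell K\Lambda^{-1}[G]_1\lesssim1 .
\]
\end{lemma}

\begin{proof}
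Let $z$ range over $I_j=[z_j/4,4z_j]$. On this interval $M,D,K,E,\tau_0,\ell$ vary only by bounded factors. In Steps 1--3 we take $r=2$. The same steps give the corresponding scalar estimates for each fixed $z\in I_j$.

\emph{Step 1. Comparison with an oscillator.} We call the block overdamped if $E(z_j)\le D(z_j)$, and underdamped otherwise. Put $\omega_0=z$ in the first case and $\omega_0=\ell$ in the second, and let $D_0=D+\omega_0$. By \eqref{rel}, $D_0\gtrsim\ell$ in both cases. Moreover $E\lesssim D_0$ in the first case and $D_0\lesssim E$ in the second. Let $G_0$ have the Laplace transform $1/(M\lambda^2+D_0\lambda+K)$. Then
\begin{equation}\label{fact}
G=G_0*(\delta+R),\qquad\tilde R=(\omega_0-\omega)/Z .
\end{equation}
The explicit formula for $G_0$ gives, for $t>0$ and $i=0,1,2$,
\[
|\partial_t^iG_0|\lesssim\begin{cases}D_0^{-1}\big((K/D_0)^ie^{-cKt/D_0}+(D_0/M)^ie^{-cD_0t/M}\big)&\text{(overdamped)},\\ E^{-1}\tau_0^i\,e^{-cD_0t/M}&\text{(underdamped)}.\end{cases}
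\]
The function $y=1-K(1*G_0)$ solves the free oscillator equation with $y(0)=1$ and $\partial_ty(0)=0$. Its energy decreases, so $|y|\le1$. Plancherel's theorem now gives
\begin{equation}\label{G0}
\begin{gathered}
(D_0+E)[G_0]_\infty+M[\dot G_0]_\infty+K[1*G_0]_\infty+D_0[\dot G_0]_1\lesssim1,\\
K[G_0]_1+M[\ddot G_0]_1\lesssim1+E/D_0 .
\end{gathered}
\end{equation}

\emph{Step 2. The bound $[R]_1\lesssim1$.} The function $\tilde R$ is bounded and holomorphic for $\operatorname{Re}\lambda>0$, so $R$ is supported in $t\ge0$. For $\lambda=i\tau$ we have $|\arg\omega|\le\pi/4$ and $Z=D+\omega+i(M\tau-K/\tau)$. Hence
\begin{equation}\label{Zlow}
|Z|\gtrsim D+|\omega|+|M\tau-K/\tau|,\qquad|\omega|\approx z+|\tau|^{1/2}.
\end{equation}
Split $\tilde R(i\tau)=\sum_k\tilde R_k(\tau)$ by a smooth partition of unity with $|\tau|\approx2^k$ on the $k$-th piece. Apply the Cauchy--Schwarz inequality with the weight $1+\sigma^2t^2$ and then Plancherel's theorem in $t$ and $x'$. For every $\sigma>0$ this gives
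\begin{equation}\label{carl}
[R_k]_1\lesssim\sup_{z\in I_j}\big(\sigma^{-1/2}\|\tilde R_k\|_{L^2_\tau}+\sigma^{1/2}\|\partial_\tau\tilde R_k\|_{L^2_\tau}\big).
\end{equation}
For $\sigma=2^k$, the right-hand side is bounded by the supremum of $|\tilde R|+|\tau\partial_\tau\tilde R|$ on the piece.

In the overdamped case, $M|\tau|+K/|\tau|\le|M\tau-K/\tau|+2E\lesssim|Z|$. Thus $|\tau\partial_\tau Z|\lesssim|Z|$ and $|Z|\gtrsim|\omega|+|\tau|/z$. Since $|\omega-z|+|\tau\partial_\tau\omega|\lesssim|\tau|/|\omega|$, we get
\[
|\tilde R|+|\tau\partial_\tau\tilde R|\lesssim\min\{|\tau|/z^2,\,(z^2/|\tau|)^{1/2}\},
\]
which is summable over the pieces.

In the underdamped case $\ell\lesssim E$. For $|\tau|\notin[\tau_0/2,2\tau_0]$, \eqref{Zlow} gives $|Z|\gtrsim E(|\tau|/\tau_0+\tau_0/|\tau|)$ and $|\tau\partial_\tau Z|\lesssim|Z|$. Also $|\ell-\omega|+|\tau\partial_\tau\omega|\lesssim\ell\,(1+(|\tau|/\tau_0)^{1/2})$. Therefore
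\[
|\tilde R|+|\tau\partial_\tau\tilde R|\lesssim\min\{|\tau|/\tau_0,\,(\tau_0/|\tau|)^{1/2}\},
\]
which is again summable. There remain a bounded number of pieces with $|\tau|\approx\tau_0$. On these,
\[
|\omega|\approx\ell,\qquad|Z|\gtrsim\ell+M\big||\tau|-\tau_0\big|,\qquad|\partial_\tau Z|\lesssim M+\ell^{-1}\lesssim M .
\]
Take $\sigma=\ell/M$, so that $\sigma\lesssim E/M=\tau_0$. Then
\[
|\tilde R_k|+\sigma|\partial_\tau\tilde R_k|\lesssim\big(1+\big||\tau|-\tau_0\big|/\sigma\big)^{-1},
\]
and \eqref{carl} gives $[R_k]_1\lesssim1$.

\emph{Step 3. Conclusion for $r=2$.} By \eqref{fact} and Step 2, the estimates \eqref{G0} hold for $G$. They imply the assertion, because $D_0\gtrsim\ell$ and \eqref{rel} give
\[
\Lambda\lesssim D_0+E,\qquad M^{-1}(1+E/D_0)=M^{-1}+\tau_0/D_0\lesssim\ell,\qquad\ell(1+E/D_0)\lesssim\Lambda .
\]

\emph{Step 4. Other exponents.} Suppose that $E\lesssim D$ on $I_j$. In case (II) this holds for all $j$. Let $\cM$ be the convolution algebra $\mathbb C\delta+L^1(\R_+)$, whose elements we identify with their Laplace transforms. By the scalar form of \eqref{G0} for $G$, the functions
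\begin{equation}\label{three}
M\lambda^2/N,\qquad D\lambda/N,\qquad K/N
\end{equation}
are bounded in $\cM$. Let $z'$ be complex with $|z'-z|\le cz$. The derivative $\partial_{z'}\omega=z'/\omega$ is the transform of $z'e^{-z'^2t}(\pi t)^{-1/2}$, so it is bounded in $\cM$. Hence
\[
\big(N(\cdot,z')-N(\cdot,z)\big)/N(\cdot,z)
\]
is a holomorphic $\cM$-valued function of $z'$ of norm $O(|z'-z|/z)$. For small $c$, a Neumann series and Cauchy's estimates show that $z^i\partial_z^iG=G*\mu_i$ with $\mu_i$ bounded in $\cM$. So all scalar estimates carry over to $z^i\partial_z^iG$. For every Lebesgue exponent, a multiplier $\mathfrak m(z)$ has norm at most
\begin{equation}\label{mult}
C\sum_{i\le n}\int_{I_j}|z^i\partial_z^i\mathfrak m|\,\frac{dz}z
\end{equation}
on $L_j$, since this bounds the $L^1$-norm of its localized kernel. Fubini's theorem completes the proof. It also shows that the kernels of \eqref{three} are integrable in the operator norm, uniformly in such $j$.
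\end{proof}

\subsection{Existence of a solution}
Extending $f$ by zero, we may assume $J=\R_+$. Let
\[
\delta_j=|v_0|_X+\Lambda\|\eta_0\|+M\|\eta_1\|+\int|f|_X\,dt .
\]
By \eqref{int}, \eqref{Ipm} and \eqref{heat}, $\|g\|_{L^1}\lesssim\delta_j$. Define $h$ and $\eta$ by \eqref{hform}. As $G(0)=0$ and $\dot G(0+)=1/M$, we have $h(0)=\eta_1$. Lemma~\ref{kernel} gives
\begin{equation}\label{plate}
\Lambda\sup_t\|\eta\|+M\sup_t\|h\|+\ell\|h\|_{L^1}+\ell^{-1}\|\dot h\|_{TV}\lesssim\delta_j .
\end{equation}
For the terms containing $\eta_0$ we have used $MK/\Lambda\le\Lambda$ and $K/\ell^2\le\Lambda$.

Now $\varphi=\psi+\chi$ and $\eta$ solve \eqref{scal}. Combine \eqref{heat}, Lemma~\ref{layer}, \eqref{plate}, the identity $\partial_n^2\chi=\partial_t\chi+z^2\chi$ and \eqref{int}. The result is
\begin{equation}\label{phi}
\sup_t|\varphi|_X+\int\Big(z^2|\varphi|_X+|\nabla\varphi|_A+\frac z\ell\,|(\partial_t\varphi,\nabla^2\varphi)|_X\Big)dt\lesssim\delta_j .
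\end{equation}
Define $v$ and $\pi$ by \eqref{rec}. By \eqref{poi} and \eqref{Ipm}, $|v^n|_X\lesssim z^{-1}\|h\|+|\varphi|_X$, and likewise for the time derivative. The normal derivatives are $\partial_nv^n=zv^\pa$ and $\partial_nv^\pa=\partial_n\varphi-zv^\pa$. In particular $|v^n|_A\lesssim z(|v^n|_X+|\varphi|_X)$ by \eqref{int}. Hence $v$ satisfies \eqref{phi} as well. From \eqref{rec} and \eqref{dnp} we get $(z/\ell)\int|\nabla\pi|_X\,dt\lesssim\delta_j$.

Summing over $j$ with the weights $2^{jd/r}$ and using \eqref{blocks}, we obtain $w\in\E(\R_+)$ and the estimate of Theorem~\ref{thmlin}. The sum satisfies the plate equation up to a function of $t$, which we absorb into $\pi$.

On each block, $v$ and $h$ are in $W^{1,1}(\R_+)$ with respect to time. So is $\eta$, since $K\eta\in L^1$ by \eqref{scal}. Thus all three tend to zero as $t\to\infty$, and so do their sums over $j$ by dominated convergence.

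In case (I), the difference of the solutions for $\gamma$ and $\gamma'$ solves the $\gamma$-problem with zero data and $g=(\gamma'-\gamma)z^2h_{\gamma'}$. On each block it is therefore $O(|\gamma-\gamma'|z_j\delta_j)$, and it is also $O(\delta_j)$. Dominated convergence gives continuity in $\gamma$.

\subsection{Uniqueness of the solution}\label{uni}
Let $w\in\E(J)$ solve \eqref{lin} with zero data. On each block, $h=v^n\bd$ lies in $W^{1,1}$ locally in time, by \eqref{int} and $\dv v=0$. Lemma~\ref{ukai} and uniqueness for the heat equation give $v^\perp=0$ and $\varphi=\chi$. By \eqref{chi}, the boundary equation reads
\[
M\partial_th+Dh+K(1*h)+2\Theta\bd*(\partial_th+z^2h)=0,\qquad h(0)=0 .
\]
This is a Volterra equation of the second kind for $\partial_th$ with a locally integrable kernel. Hence $h=0$, and so $w=0$. This completes the proof of Theorem~\ref{thmlin}.\qed

\subsection{The $L^p$-estimate}
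We prove Proposition~\ref{proplin}. All time norms in this subsection carry the weight $e^{-\rho t}$. Write $\dot W^s=\dot B^s_{p,p}(\R^d)$. We use the following classical facts; see \cite{PS,Tr}.
\begin{itemize}
\item The Riesz transforms and $I_\pm$ are bounded on $L^p(\R^n_+)$, by the Marcinkiewicz theorem.
\item $\|e^{-x_nz}h\|_{L^p(\R^n_+)}\approx\|h\|_{\dot W^{-1/p}}$. By duality, $z^{-1}I_-(\cdot)\bd$ maps $L^p(\R^n_+)$ into $\dot W^{1-1/p}$. The normal trace of a solenoidal field in $L^p(\R^n_+)$ lies in $\dot W^{-1/p}$.
\item The Dirichlet problem for the heat equation in $\R^n_+$ has a unique solution in $H^1_p(L^p)\cap L^p(H^2_p)$, with the corresponding estimate, for a force in $L^p(L^p)$, an initial value in $W^{2-2/p}_p$ and boundary data in $W^{1-1/(2p)}_p(L^p)\cap L^p(W_p^{2-1/p})$. The last two have to be compatible if $p>3/2$.
\end{itemize}

We claim that for large $\rho$ the three symbols \eqref{three} are bounded on $L^p(\R_+;\dot W^{1-1/p})$. The $p$-th power of the norm of this space is a sum over the blocks, so it suffices to treat each block uniformly. For $j\ge0$ we have $E\lesssim D$ because $\gamma>0$, and Step 4 of Lemma~\ref{kernel} applies. For $j<0$ write
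\[
\frac N{M\lambda^2}=1+\frac{D+\omega}{M\lambda}+\frac K{M\lambda^2},\qquad\frac\omega\lambda=\frac1\omega+\frac{z^2}{\lambda\omega}.
\]
In the algebra $\cM$ with weight $e^{-\rho t}$, the quotient $N/(M\lambda^2)$ is thus $1+O(\rho^{-1/2})$, also for complex $z$ near $I_j$. A Neumann series, Cauchy's estimates and \eqref{mult} prove the claim.

Put $\eta_*=(1-t\Delta')e^{t\Delta'}\eta_0+te^{t\Delta'}\eta_1$. This function has the initial values $\eta_0,\eta_1$. By the semigroup description of Besov spaces it has the regularity required in $\E_p$, and $\partial_t^2\eta_*\in\Delta'L^p(W_p^{3-1/p})$. Let $\varphi_*$ solve the first line of \eqref{scal} with boundary value $\partial_t\eta_*$ and initial value $\varphi_0$. Then
\[
g_*=\partial_n\varphi_*\bd+z^{-1}f^*\bd-(M\partial_t^2+D\partial_t+K)\eta_*\in L^p(\dot W^{1-1/p}).
\]
Set $\eta=\eta_*+G*g_*$. By the claim, $M\partial_t^2\eta$, $D\partial_t\eta$ and $K\eta$ lie in $L^p(\dot W^{1-1/p})$. So $\eta$ has the required regularity, and $\partial_th\in L^p(\dot W^{-1/p})$. In particular $h$ is an admissible boundary value for the heat equation. The corresponding solution $\varphi$ and $\eta$ solve \eqref{scal}. The heat equation for $v^\perp$ and the formulas \eqref{rec} and \eqref{dnp} now give $\partial_tv,\nabla^2v,\nabla\pi\in L^p(L^p)$, with the asserted bound.

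Uniqueness follows as in Subsection~\ref{uni}. On each block the solution is given by the same formulas \eqref{rec}, \eqref{chi} and \eqref{hform} as the one in Theorem~\ref{thmlin}, so the two agree.\qed

\section{The nonlinear system}

Put $A_\beta=A$ if $\beta=0$, and $A_\beta=A\cap S^{d/2-1/4,\,1/2}$ otherwise.

\begin{lemma}\label{prod}
a) The following products are continuous:
\[
A\cdot A\subset A,\qquad A\cdot X\subset X,\qquad A\cdot A_\beta\subset A_\beta,\qquad A_\beta\cdot X_\beta\subset X .
\]

b) If $g\bd=0$, then $\|g/x_n\|_A\lesssim\|\partial_ng\|_A$.

c) If $1<p\le r$ and $p<n$, then $\dot B^{n/p-1}_{p,1}(\R^n_+)\subset X$.
\end{lemma}

\begin{proof}
a) Let $f_1,f_2$ be dyadic pieces on $\R^n$ with indices $(j_1,k_1)$ and $(j_2,k_2)$. Apply the inequalities of H\"older and Bernstein in $x'$ and $x_n$ separately. Since $r\ge2$, they give
\[
\|\Pi'_j\Pi^n_k(f_1f_2)\|_{L^r}\lesssim2^{\frac dr\min(j,j_1,j_2)+\frac1r\min(k,k_1,k_2)}\|f_1\|_{L^r}\|f_2\|_{L^r}.
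\]
The left-hand side vanishes unless the two largest of $j,j_1,j_2$ differ by at most a fixed constant, and likewise for $k,k_1,k_2$. Summation gives
\[
S^{s_1,\theta_1}\cdot S^{s_2,\theta_2}\subset S^{s_1+s_2-d/r,\,\theta_1+\theta_2-1/r}
\]
whenever $s_i\le d/r$, $\theta_i\le1/r$, $s_1+s_2\ge d/r$ and $\theta_1+\theta_2\ge1/r$. This covers all four products. For the last one note that $d/2-d/n+1/4\le d/2$.

b) We have $g/x_n=\int_0^1(\partial_ng)(x',sx_n)\,ds$, and dilations in $x_n$ are uniformly bounded on $A$.

c) Let $g$ have its spectrum in an annulus of radius $2^i$ in $\R^n$. By Bernstein's inequality,
\[
\|g\|_X\lesssim\sum_{j,k\le i+2}2^{(jd+k)(1/p-1/n)}\|g\|_{L^p}\lesssim2^{i(n/p-1)}\|g\|_{L^p}.\qedhere
\]
\end{proof}

The structure of $F$ becomes visible if every undifferentiated factor $v'$ that meets a derivative of $a$ is written as $x_n\cdot(v'/x_n)$. Let
\begin{gather*}
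\mathcal C=(\nabla a,\ x_n\nabla^2a,\ x_n\partial_ta,\ \partial_t\bar\eta,\ v),\\
\mathcal D_1=(\nabla v,\ v'/x_n),\qquad\mathcal D_2=(\partial_tv,\ \nabla^2v,\ \nabla\pi).
\end{gather*}
The letter $c$ will denote polynomials in $a$, $(1+a_n)^{-1}$ and $x_n\nabla a$. Schematically,
\begin{align*}
\nabla(\cB v')&=\cB\nabla v'+(x_n\nabla\cB)(v'/x_n),\\
\partial_t(\cB v')&=\cB\partial_tv'+(x_n\partial_t\cB)(v'/x_n),\\
\nabla^2(\cB v')&=\cB\nabla^2v'+2\nabla\cB\,\nabla v'+(x_n\nabla^2\cB)(v'/x_n).
\end{align*}
Here $\cB$ is linear in $b$. Thus $\nabla U$ is a sum of terms $c\,\mathcal D_1$, and the last two lines are sums of terms
\begin{equation}\label{terms}
c\,a\,\mathcal D_2\qquad\text{and}\qquad c\,\mathcal C\,\mathcal D_1 .
\end{equation}
The expressions $(\Delta^\eta-\Delta)U$, $\nabla V$ and $\nabla^\eta V$ consist of terms $c\,a\nabla^2U$ and $c\,\nabla a\nabla U$. By \eqref{F}, it follows that $F$ is a finite sum of terms \eqref{terms}.

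Let $\E^0(J)$ be the closed subspace of $\E(J)$ in which $\dv v=0$ and $v\bd=\partial_t\eta\,e_n$.

\begin{proposition}\label{map}
There is $\kappa_0>0$, independent of $J$ and $\gamma$, such that $F(0)=0$ and
\[
\|F(w_1)-F(w_2)\|_{L^1(J;X)}\lesssim\big(\|w_1\|_{\E(J)}+\|w_2\|_{\E(J)}\big)\|w_1-w_2\|_{\E(J)}
\]
for all $w_1,w_2\in\E^0(J)$ of norm at most $\kappa_0$. Near zero, the change of unknowns $(U,P,\eta)\leftrightarrow(v,\pi,\eta)$ is Lipschitz in both directions in the norm of $\E(J)$.
\end{proposition}

\begin{proof}
We have $a=(\nabla',-z)e^{-x_nz}\eta$ and $\partial_t\bar\eta=e^{-x_nz}\partial_t\eta$. So \eqref{poi} and \eqref{blocks} give
\begin{equation}\label{coef}
\sup_J\big(\|a\|_{A_\beta}+\|x_n\nabla a\|_A+\|\mathcal C\|_X\big)\lesssim\|w\|_{\E(J)} .
\end{equation}
By Lemma~\ref{prod} b),
\[
\int_J\big(\|\mathcal D_1\|_A+\|\mathcal D_2\|_{X_\beta}\big)dt\lesssim\|w\|_{\E(J)} .
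\]
All these quantities are linear in $w$. For small $\kappa_0$ a Neumann series shows that each $c$ is a bounded Lipschitz function of $w$ with values in $L^\infty(J;\R+A)$. The estimate follows by applying Lemma~\ref{prod} a) to \eqref{terms}. The same bounds apply to $\cB v'$ and $\nabla V$. By \eqref{piola} they also apply to $v-U$ expressed in terms of $U$, since $U'\bd=0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{piola} and Lemma~\ref{prod}, $\|v_0\|_X\lesssim\eps$, and $v_0$ is a Lipschitz function of the data. Let $\mathcal S_\gamma(f)$ be the solution of \eqref{lin} on $\R_+$ with initial values $(v_0,\eta_0,\eta_1)$. By Theorem~\ref{thmlin} and Proposition~\ref{map}, for small $\kappa$ the map $w\mapsto\mathcal S_\gamma(F(w))$ sends the ball of radius $C\kappa$ in $\E^0(\R_+)$ into itself and has Lipschitz constant at most $1/2$. Its fixed point $w_\gamma$ has norm at most $C\eps$ and is a Lipschitz function of the data. It yields a solution of \eqref{fsi}, which tends to zero by Theorem~\ref{thmlin}.

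In case (I) all constants are independent of $\gamma$, and
\[
\|w_\gamma-w_{\gamma'}\|_{\E}\le2\|\mathcal S_\gamma(F(w_{\gamma'}))-\mathcal S_{\gamma'}(F(w_{\gamma'}))\|_{\E}\to0\qquad(\gamma\to\gamma').
\]

Consider any solution in $\E(0,T)$ with the same data. Its norm $y(t)$ in $\E(0,t)$ is continuous in $t$, and $y(0+)=\eps$. As long as $y(t)$ is small, Theorem~\ref{thmlin} and Proposition~\ref{map} give $y(t)\le C(\eps+y(t)^2)$. Hence $y(t)\le2C\eps$ for all $t<T$ if $\kappa$ is small. The contraction estimate on $(0,T)$ then shows that the solution is the one constructed above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainp}]
\emph{Step 1. An estimate at fixed time.} Put
\[
\nu(w)=\|(a,x_n\nabla a)\|_{L^\infty}+\|\mathcal C\|_{L^n},\qquad\delta(w)=\|\mathcal D_2\|_{L^p}.
\]
Since $p<n$, the inequalities of Sobolev and Hardy give $\|\mathcal D_1\|_{L^{np/(n-p)}}\lesssim\delta(w)$. If $\nu(w_1)$ and $\nu(w_2)$ are small, \eqref{terms} and H\"older's inequality therefore yield
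\begin{equation}\label{tame}
\|F(w_1)-F(w_2)\|_{L^p}\lesssim\nu(w_1-w_2)\,\delta(w_1)+\nu(w_2)\,\delta(w_1-w_2).
\end{equation}
In particular $\|F(w)\|_{L^p}\lesssim\nu(w)\delta(w)$. In the same way one sees that the change of unknowns preserves $\E_p(J)$ as long as $\nu$ is small.

\emph{Step 2. The data.} In both parts, $a(0)$ is small in $L^\infty$, and $\nabla a(0),\nabla^2a(0)\in L^n$. In part a) this follows from \eqref{poi} and $X\subset L^n$. In part b) it follows from the embedding $W_p^{5-3/p}\subset W^{3-1/n}_n$. By Sobolev's inequality, composition with $\Phi(0)$ and multiplication by $a(0)$ are bounded on $H^2_p$. They are also bounded on $L^p$, hence on $W^{2-2/p}_p$ by interpolation. So $(v_0,\eta_0,\eta_1)$ is admissible in Proposition~\ref{proplin}.

\emph{Step 3. Proof of a).} Consider the iterates $w_0=0$, $w_{i+1}=\mathcal S_\gamma(F(w_i))$. By \eqref{coef}, $\sup_t\nu(w_i)\lesssim\kappa$. Let $y_i$ be the norm of $w_i$ in $e^{\rho t}\E_p(\R_+)$. Proposition~\ref{proplin} and Step 1 give $y_{i+1}\le C_0+C\kappa y_i$, where $C_0$ depends on the data. If $C\kappa\le1/2$, the sequence $(y_i)$ is bounded. By weak compactness the limit $w$ lies in $e^{\rho t}\E_p(\R_+)$.

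\emph{Step 4. Existence in b).} Let $w\in\E_p(J)$ satisfy $\dv v=0$ and $v\bd=\partial_t\eta\,e_n$. As $(n+2)/3\le p<n$, the trace theorem in time and Sobolev's embedding give
\[
v\in C(\overline J;W^{2-2/p}_p)\subset C(\overline J;L^n),\qquad\eta\in C(\overline J;W^{5-3/p}_p)\subset C(\overline J;W_n^{3-1/n}).
\]
The normal trace $\partial_t\eta$ of $v$ is then continuous with values in $\dot B^{-1/n}_{n,n}$. Consequently $\nu(w)$ is continuous in $t$, and $\sup_J\nu(w)\le C(J)\|w\|_{\E_p(J)}$. By Proposition~\ref{proplin} and \eqref{tame}, the contraction principle gives a solution in $\E_p(0,1)$ of norm $O(\eps_p)$ for small $\eps_p$.

Choose $t_0\in(0,1)$ such that $(v,\eta,\partial_t\eta)(t_0)$ satisfies the divergence and boundary conditions and is $O(\eps_p)$ in $H^2_p\times W_p^{5-1/p}\times W_p^{3-1/p}$. Then $\partial_t\eta(t_0)$ is also $O(\eps_p)$ in $\dot B^{-1/p}_{p,p}$. Let $r=\max\{2,p\}$, so that (I) or (II) holds. Since $n/3<p<n$, we have
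\begin{gather*}
H^2_p\subset\dot B^{n/p-1}_{p,1}\subset X,\qquad W_p^{5-1/p}\subset\dot B^{d/p+1/2}_{p,1}\cap\dot B^{d/p+2}_{p,1}\subset Y,\\
\dot B^{-1/p}_{p,p}\cap W^{3-1/p}_p\subset\dot B^{d/p-1}_{p,1}\cap\dot B^{d/p}_{p,1}\subset Y_1 .
\end{gather*}
Thus Theorem~\ref{main} and part a) continue the solution from $t_0$ to all later times. The resulting solution satisfies $\sup_t\nu(w)\lesssim\eps_p$, which gives \eqref{unif}. The decay follows from Theorem~\ref{main}.

\emph{Step 5. Uniqueness and continuous dependence.} Let $w_2$ be the solution just constructed, and let $w_1$ be another solution in $\E_p(0,T)$. Suppose that $\nu(w_1)$ is small at a time $t_1$. By continuity it remains small on a short interval $I$ starting at $t_1$. We apply Proposition~\ref{proplin} on $(t_1,\infty)$, extending the force by zero outside $I$. With a constant independent of $|I|\le1$, this bounds
\[
\sup_I\nu(w_1-w_2)+\|w_1-w_2\|_{\E_p(I)}
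\]
by the difference of the data at $t_1$ plus $\|F(w_1)-F(w_2)\|_{L^p(I\times\R^n_+)}$. By \eqref{tame} the latter term can be absorbed once $\|\delta(w_1)\|_{L^p(I)}$ is small. Hence two solutions that agree up to $t_1$ agree beyond $t_1$, which proves uniqueness. Covering $[0,T]$ by finitely many such intervals gives continuous dependence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
a) Choose $j$ so negative that $K<0$ on $I_j$, and choose a real Schwartz function $\zeta$ with $\Pi_j'\zeta\ne0$. For $z\in I_j$ we have $N(0,z)=K<0$, so $N(\cdot,z)$ has a root $\lambda(z)>0$. Let $w\in\E(\R_+)$ be a solution with the given data. We may assume that its norm is at most $\kappa_0$.

Subsection~\ref{red}, apart from Lemma~\ref{layer}, and Proposition~\ref{map} do not use the sign of $\beta$. So on the $j$-th block \eqref{lap} holds with $\|g\|_{L^1}\lesssim\|w\|_\E^2$. Since $g,h\in L^1(\R_+;L^2)$, for almost every $\xi$ the identity \eqref{lap} holds for all $\lambda>0$. Taking $\lambda=\lambda(z)$ gives
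\[
\eps\,|\widehat{\Pi'_j\zeta}(\xi)|\lesssim\int|\hat g(t,\xi)|\,dt .
\]
Minkowski's inequality yields $\eps\lesssim\|w\|^2_\E$.

b) Suppose that such constants exist. Let $u_0\in C_c^\infty(\R^n_+)$ be solenoidal and $\eta_0=\eta_1=0$. By Proposition~\ref{map}, the solution with data $su_0$ differs from $s$ times the linear solution by $O(s^2)$ in $\E(\R_+)$. Letting $s\to0$, we see that the linear solution satisfies
\[
\sup_t\|\nabla'\eta\|_\infty\le C\|u_0\|_{W^{2-2/p}_p}.
\]
As $\tilde h=\lambda\tilde\eta$, the same bound holds for $|\partial_1\tilde h(\lambda,0)|$ and all $\lambda>0$. By \eqref{lap},
\[
\partial_1\tilde h(\lambda,0)=(2\pi)^{-d}\int_{\R^d}\frac{i\xi_1}{Z(\lambda,z)}\int_0^\infty e^{-\omega y}\hat\varphi_0(\xi,y)\,dy\,d\xi .
\]

Take $u_0=sW(s\,\cdot)$ for a fixed solenoidal $W\in C_c^\infty(\R^n_+)$, and put $\lambda=s^{5/2}$. As $s\to0$,
\[
s^{-1}\omega(s^{5/2},sz)\to z,\qquad s^{-1}Z(s^{5/2},sz)\to2z,
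\]
and the second quantity is always at least $2z$. Moreover $\int e^{-zy}\hat W^\pa\,dy=\int e^{-zy}\hat W^n\,dy$, because $\partial_nW^n=zW^\pa$. After rescaling, dominated convergence shows that $\partial_1\tilde h(\lambda,0)$ tends to
\[
L(W)=(2\pi)^{-d}\iint\frac{i\xi_1}ze^{-zy}\hat W^n(\xi,y)\,dy\,d\xi=c_n\int_{\R^n_+}\frac{x_1}{|x|^n}W^n\,dx,\qquad c_n\ne0 .
\]
On the other hand, $\|u_0\|_{W_p^{2-2/p}}\lesssim s^{1-n/p}(\|W\|_{L^p}+o(1))$. Since $p\ge n$, we conclude that $|L(W)|\lesssim\|W\|_{L^n}$ for all such $W$.

The field $x_1|x|^{-n}e_n$ is not a gradient, so $L(W)\ne0$ for some $W$. Both $L(W)$ and $\|W\|_{L^n}$ are invariant under $W\mapsto sW(s\,\cdot)$. A sum of $k$ rescaled copies of $W$ with disjoint supports therefore gives $k|L(W)|\lesssim k^{1/n}\|W\|_{L^n}$. For large $k$ this is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT1} M.~Badra and T.~Takahashi. Gevrey regularity for a system coupling the Navier--Stokes system with a beam: the non-flat case. arXiv:1910.07301.

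\bibitem{BT2} M.~Badra and T.~Takahashi. Maximal regularity for the Stokes system coupled with a wave equation: application to the system of interaction between a viscous incompressible fluid and an elastic wall. \emph{J. Evol. Equ.} 22, 2022.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{Be} J.~T.~Beale. Large-time regularity of viscous surface waves. \emph{Arch. Ration. Mech. Anal.} 84:307--352, 1984.

\bibitem{BMSS} D.~Breit, P.~R.~Mensah, S.~Schwarzacher, and P.~Su. Well-posedness theorems in fluid-structure interaction: perfectly elastic shells. arXiv:2605.14357.

\bibitem{BKLM} M.~Bukal, I.~Kukavica, L.~Li, and B.~Muha. Exponential decay of solutions to a fluid-plate model with small initial data. arXiv:2607.23756.

\bibitem{CPZ} J.-Y.~Chemin, M.~Paicu, and P.~Zhang. Global large solutions to 3-D inhomogeneous Navier--Stokes system with one slow variable. \emph{J. Differential Equations} 256:223--252, 2014.

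\bibitem{DHMT} R.~Danchin, M.~Hieber, P.~B.~Mucha, and P.~Tolksdorf. Free boundary problems via Da Prato--Grisvard theory. \emph{Mem. Amer. Math. Soc.}, no.~1578.

\bibitem{DS} R.~Denk and J.~Saal. $L^p$-theory for a fluid-structure interaction model. \emph{Z. Angew. Math. Phys.} 71, 2020; arXiv:1909.09344. References are to the arXiv version.

\bibitem{DT} I.~A.~Djebour and T.~Takahashi. On the existence of strong solutions to a fluid structure interaction problem with Navier boundary conditions. \emph{J. Math. Fluid Mech.} 21, 2019.

\bibitem{GH} C.~Grandmont and M.~Hillairet. Existence of global strong solutions to a beam-fluid interaction system. \emph{Arch. Ration. Mech. Anal.} 220:1283--1333, 2016.

\bibitem{Liu} Y.~Liu. Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam. arXiv:2610.22090.

\bibitem{MT} D.~Maity and T.~Takahashi. $L^p$ theory for the interaction between the incompressible Navier--Stokes system and a damped plate. \emph{J. Math. Fluid Mech.} 23, 2021.

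\bibitem{OS} T.~Ogawa and S.~Shimizu. Maximal $L^1$-regularity and free boundary problems for the incompressible Navier--Stokes equations in critical spaces. arXiv:2211.06952.

\bibitem{PS} J.~Pr\"uss and G.~Simonett. \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Birkh\"auser, 2016.

\bibitem{SS} H.~Saito and Y.~Shibata. Global solvability for viscous free surface flows of infinite depth in three and higher dimensions. arXiv:2311.10981.

\bibitem{Tr} H.~Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\bibitem{Uk} S.~Ukai. A solution formula for the Stokes equation in $\R^n_+$. \emph{Comm. Pure Appl. Math.} 40:611--621, 1987.

\end{thebibliography}

\end{document}
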